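\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\balpha{\boldsymbol{\alpha}}
\def\be{\mathbf{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Fermion Masses and Mixing from Framon Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The framon model of Chan and Tsou, since developed into the framed standard
model, assigns masses and mixing angles to the lower generations by a
prescription applied to a mass matrix of rank one. We show that (I) in the
original action these generations stay massless and unmixed to all orders of
perturbation theory. We then obtain true mass eigenvalues from the same
fields, by combining (A) the universal rank-one coupling, (B) loops of the
strong framon, taken heavy and uncondensed, and (C) one new coupling, which
exists only for 3 generations. This gives: (II) a solution of the one-loop
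renormalization group equations, at first order in the Higgs Yukawa couplings
and exact in the others, with a necessary and sufficient condition for generic
mass matrices to reach rank 3; (III) hierarchical masses and a CKM matrix with
small corner elements and a CP phase, in a pattern protected to all orders;
(IV) closed formulae which give $m_c, m_u, m_\tau, m_e$ from $m_t, m_\mu$ and
2 parameters to about 25 per cent. The last example needs a large coupling and
is only indicative. No global fit is claimed.
\end{abstract}

\section{Introduction}

The Standard Model accommodates the masses and mixing angles of the fermions
without explaining their pattern. The charged fermion masses cover more than 5
orders of magnitude, and the quark mixing matrix is close to the identity, with
very small corner elements but a large CP-violating phase. One would like to
derive this pattern without enlarging the gauge group.

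Chan and Tsou \cite{CT} proposed to do so by promoting the frame vectors of
the gauge symmetry to scalar fields, called framons. All fermion species $T$
then have a mass matrix $m_T\balpha\balpha^\dagger$ with the same vector
$\balpha$, which was argued to rotate with the scale $\mu$. The 3-generation
calculation was completed in \cite{develop}. The strongest result of this
framed standard model (FSM) is a fit to 18 measured quantities with 7 adjustable
parameters \cite{test}, and later work has added a hidden sector
\cite{hidden}. Throughout, the mass matrix has rank one at every scale. The
lower masses are \emph{defined} by a ``leakage'' rule \cite{rotation}, such as
$m_c=m_t|\balpha(m_c)\cdot\mathbf{c}|^2$ with $\mathbf{c}$ the charm state
vector. Our aim is to replace this rule by a derivation, in which masses and
mixing come from diagonalizing the mass matrices.

We draw on three ideas.

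(A) From \cite{CT} we take the fields, the rank-one Higgs couplings, and a
second vector $\balpha_0$ which selects the one strong framon that couples to
fermions.

(B) Loops of coloured scalars can raise the rank of a mass matrix. This goes
back to Balakrishna, Kagan and Mohapatra \cite{BKM} and to He, Volkas and Wu
\cite{HVW}. The closest precedent is the model of Dobrescu and Fox \cite{DF},
in which a leptoquark passes mass back and forth between up-type quarks and
charged leptons. They noted that a scalar with the charges of the strong
framon could do this. Related schemes are \cite{GR,GT}.

(C) We couple this framon to the quark and lepton doublets through the
antisymmetric tensor of the generation symmetry. Antisymmetric scalar
couplings are familiar from neutrino mass models \cite{Zee}. Their use here,
and the solution and selection rules which follow, are as far as we know new.

Section 2 shows that some such addition is necessary. Section 3 introduces the
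new coupling, which acts in generation space as the generator of rotations
about $\balpha_0$. Applying it twice to $\balpha$ produces 3 independent
directions, one for each generation, and Section 4 turns this observation into
a solution of the renormalization group equations. Section 5 derives the
hierarchy and the CKM matrix. Section 6 compares the results with data and with
earlier schemes. What is gained over \cite{CT,develop,test} is that the masses
follow from the action. The price, which includes a larger number of
parameters, is set out in Section 7.

\section{The Framon Action and its Massless Fermions}

We use left-handed Weyl fields. The doublets $Q_i, L_i$ are triplets of the
generation symmetry $\widetilde{su}(3)$. The fields $U_k, D_k, E_k, N_k$,
$k=1,2,3$, are the conjugates of the right-handed quarks, charged leptons and
neutrinos. The weak framon is $\balpha\phi$, with $\phi$ the Higgs doublet and
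$\balpha$ a constant unit triplet. The strong framon $\Phi$ is a triplet of
both colour and $\widetilde{su}(3)$, with charge $-1/3$. We treat its 9 complex
components as independent.

The weak Yukawa terms of \cite{CT} are
\begin{equation}
-\mathcal{L}_W=Q^TY_uU\phi+Q^TY_dD\phi^c+L^TY_\nu N\phi+L^TY_eE\phi^c
 +\text{h.c.},
\label{LW}
\end{equation}
with
\begin{equation}
Y_T=\balpha^*\,y_T^T,\qquad T=u,d,e,\nu,
\label{rankone}
\end{equation}
where the $y_T$ are arbitrary complex 3-vectors. Signs are chosen so that the
mass matrices are $vY_T$, with $v$ the Higgs vacuum value. The strong framon
couples in \cite{CT,test} only to $su(2)$ singlets, and only through one
component $S=\balpha_0^\dagger\Phi$, with $\balpha_0$ another unit triplet.
The general coupling of this kind that conserves baryon number is
\begin{equation}
-\mathcal{L}_S=S\,(U^TXE-D^TX'N)+\text{h.c.},
\label{LS}
\end{equation}
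with $X,X'$ complex $3\times3$ matrices. Besides these there are the gauge and
kinetic terms, and a scalar potential whose form we shall not need.

Let $Q_\perp$ denote the 2 components of $Q$ orthogonal to $\balpha$. They are
absent from (\ref{LW}) and (\ref{LS}). In any Feynman diagram, therefore, a
$Q_\perp$ line meets only gauge vertices, which preserve both chirality and
generation. This is so about any vacuum of the scalars, since $Q_\perp$ has no
vertex with them. A line which enters a diagram as $Q_\perp$ must thus leave it
as the same generation with the same chirality. Its self-energy has no mass
term and no term mixing it with another fermion, at any momentum. The same
holds for $L_\perp$, and for the composites $\phi^\dagger Q_\perp$,
$\phi^\dagger L_\perp$ of the confinement picture used in \cite{CT}. Hence:

\medskip\noindent
(I) \emph{If the doublets enter the action only through their gauge couplings
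and (\ref{LW})--(\ref{rankone}), then to all orders of perturbation theory
2 generations of each species are massless and do not mix with the third.}
\medskip

This applies to the actions of \cite{CT} and \cite{test}. It does not conflict
with a running of the vector $\balpha$ that appears in the scalar potential.
That vector and the one in (\ref{rankone}) belong to different couplings, which
are renormalized separately, and the second keeps its direction. It follows
that the leakage masses are not poles of the perturbative propagators of these
actions. We make no claim about the further doublet couplings to hidden
fermions suggested in \cite{hidden}, which play no part in the fit \cite{test}.

\section{The Doublet Coupling}

To escape (I), the doublets need another interaction. The gauge charges allow
$S^*QL$. To saturate its 2 generation indices with a single factor of
$\balpha_0$, one needs an invariant made of 3 vectors. For $n$ generations the
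centre of $SU(n)$ forbids this unless $n=3$, and then the invariant is unique:
\begin{equation}
-\mathcal{L}_A=S^*Q^TAL+\text{h.c.},\qquad A=\lambda K,\qquad
K_{ij}=\epsilon_{ijl}(\balpha_0)_l .
\label{LA}
\end{equation}
Here $QL$ stands for $u_Le_L-d_L\nu_L$. This is the only term we add.

We also take the strong framons to have a large positive mass squared $M^2$,
so that $\langle\Phi\rangle=0$. This departs from the vacuum of \cite{CT}, in
which (\ref{LA}) would mix quarks with leptons. The forms (\ref{rankone}) and
(\ref{LA}) are imposed at a scale $\Lambda\gg M$. The matrices $Y_T$ evolved
down to $\mu=M$ are then, in the leading logarithmic approximation, the
ordinary Yukawa matrices of the Standard Model with right-handed neutrinos.

By a choice of basis and of phases we can arrange that $\lambda\geq0$ and
\begin{equation}
\balpha=\be_3,\qquad \balpha_0=\cos\theta\,\be_3-\sin\theta\,\be_2,\qquad
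X=\diag(\rho_k),\quad X'=\diag(\rho'_k),
\end{equation}
with $\rho_k,\rho'_k\geq0$ and $0\leq\theta\leq\pi/2$. Then
$K\mathbf{v}=\mathbf{v}\times\balpha_0$. With $P$ the projector orthogonal to
$\balpha_0$, we have $K^T=-K$, $K^2=-P$, $KP=PK=K$, and
\begin{equation}
K\balpha=\sin\theta\,\be_1,\qquad
P\balpha=\sin\theta\,(\cos\theta\,\be_2+\sin\theta\,\be_3).
\label{triad}
\end{equation}

One can now see what to expect. Exchange of $S$ across a Higgs vertex turns a
lepton mass into a quark mass, or the reverse, and multiplies its generation
vector by $K$. One loop thus gives the direction $K\balpha$ and two loops give
$P\balpha$. Further loops give nothing new, since $K^3=-K$. By (\ref{triad})
the vectors $\balpha,K\balpha,P\balpha$ are independent whenever
$\sin2\theta\neq0$.

\section{The Running Fermion Mass Matrices}

For Weyl fermions and real scalars with
$-\mathcal{L}=\frac12\psi^Ty^a\psi\,\varphi_a+\text{h.c.}$, the one-loop
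equation is \cite{MV}
\begin{equation}
\begin{split}
16\pi^2\frac{dy^a}{d\ln\mu}={}&\tfrac12\,(y^by^{b\dagger}y^a
 +y^ay^{b\dagger}y^b)+2\,y^by^{a\dagger}y^b\\
&+y^b\,\mathrm{Re}\Tr(y^{b\dagger}y^a)-3\sum_g g^2\{C_2,y^a\},
\end{split}
\label{MV}
\end{equation}
where $C_2$ is the fermion Casimir operator of each gauge factor. Let a dot
denote the derivative with respect to
\begin{equation}
\ell=\frac{1}{16\pi^2}\ln\frac{\Lambda}{\mu}.
\end{equation}
Integrals below run from $0$ to $\ell$.

Write the framon part of $y^b\varphi_b$ as $S^*y_L+Sy_R$, where $y_L$ acts on
the doublets and $y_R$ on the singlets. Its contribution to the second term of
(\ref{MV}) is $2(y_Ly^{a\dagger}y_R+y_Ry^{a\dagger}y_L)$. This is nonzero only
when $y^a$ joins a doublet to a singlet, that is, for a Higgs coupling. Loops
on a lepton line carry a colour factor 3. To first order in the $Y_T$ we thus
find
\begin{align}
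-\dot Y_u&=\tfrac12AA^\dagger Y_u+\tfrac12Y_uX^*X^T+2AY_e^*X^T-\gamma_uY_u,
\label{Yu}\\
-\dot Y_e&=\tfrac32A^TA^*Y_e+\tfrac32Y_eX^\dagger X+6A^TY_u^*X-\gamma_eY_e,
\label{Ye}\\
-\dot A&=2AA^\dagger A+(h-\gamma_A)A,\qquad
-\dot X=2XX^\dagger X+(h-\gamma_X)X.
\label{AX}
\end{align}
Here $h=\Tr(2A^\dagger A+X^\dagger X+X'^\dagger X')$, and each $\gamma$ is the
generation-independent gauge term of (\ref{MV}) for that coupling. Such
equations are known for leptoquarks \cite{BC}. Everything in this section holds
also with $(u,e,X)$ replaced by $(d,\nu,X')$.

Since $KK^\dagger K=K$, equations (\ref{AX}) preserve the forms of $A$ and $X$,
with
\begin{equation}
-\dot\lambda=\lambda\,(2\lambda^2+h-\gamma_A),\qquad
-\dot\rho_k=\rho_k\,(2\rho_k^2+h-\gamma_X).
\label{lamrho}
\end{equation}
Define
\begin{equation}
\zeta=e^{-\frac12\int\lambda^2},\qquad W=1-P+\zeta P,
\end{equation}
and the diagonal matrices
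\begin{gather}
z_u=e^{\int(\gamma_u-\frac12X^2)},\qquad z_e=e^{\int(\gamma_e-\frac32X^2)},
\qquad \omega=\zeta^2z_ez_u^{-1},\\
\kappa_+=2\lambda X\omega,\qquad \kappa_-=6\lambda X\omega^{-1}.
\end{gather}
Putting $Y_u=W\hat Y_uz_u$ and $Y_e=W^3\hat Y_ez_e$ reduces
(\ref{Yu})--(\ref{Ye}) to
\begin{equation}
\dot{\hat Y}_u=-K\hat Y_e^*\kappa_+,\qquad
\dot{\hat Y}_e=K\hat Y_u^*\kappa_-.
\label{hat}
\end{equation}
The solution with the initial value (\ref{rankone}) is
\begin{equation}
\begin{aligned}
Y_u&=W\left[\balpha\,y_u^T+P\balpha\,(F_uy_u)^T
 -K\balpha\,(G_uy_e^*)^T\right]z_u,\\
Y_e&=W^3\left[\balpha\,y_e^T+P\balpha\,(F_ey_e)^T
 +K\balpha\,(G_ey_u^*)^T\right]z_e,
\end{aligned}
\label{sol}
\end{equation}
where the $F$'s and $G$'s are real diagonal matrices which vanish at $\ell=0$
and satisfy
\begin{equation}
\begin{aligned}
\dot F_u&=\kappa_+G_e, &\qquad \dot G_e&=\kappa_-(1+F_u),\\
\dot F_e&=\kappa_-G_u, &\qquad \dot G_u&=\kappa_+(1+F_e).
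\end{aligned}
\label{FG}
\end{equation}
To verify this, substitute the square brackets into (\ref{hat}), use $KP=K$ and
$K^2=-P$, and compare the coefficients of $P\balpha$ and $K\balpha$.

The first term of (\ref{sol}) is a rotating rank-one matrix of the kind sought
in \cite{CT}, with $W\balpha$ moving on the great circle through $\balpha_0$.
The other 2 terms supply the lower generation masses. For small $\ell$, with
$\sigma_k=\int\lambda\rho_k$, their entries are
\begin{equation}
G_{u,k}\simeq2\sigma_k,\qquad G_{e,k}\simeq6\sigma_k,\qquad
F_{u,k}\simeq F_{e,k}\simeq6\sigma_k^2 .
\label{small}
\end{equation}

We can determine the rank without assuming $\ell$ small. By (\ref{triad}) and
(\ref{sol}),
\begin{equation}
|\det Y_u|=\zeta^2\det z_u\,\sin^2\!\theta\cos\theta\,
\Big|\sum_{\rm cyclic}(F_{u,2}-F_{u,1})\,G_{u,3}\;y_{u,1}\,y_{u,2}\,
 y_{e,3}^*\Big|,
\label{det}
\end{equation}
and likewise for $Y_e$, with $u\leftrightarrow e$ and $\zeta\to\zeta^3$. If
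$\lambda=0$, all the $F$'s and $G$'s vanish. Take then $\lambda>0$ and
$\ell>0$. The coefficients in (\ref{FG}) are non-negative, so $G_{u,k}$ and
$G_{e,k}$ are positive if $\rho_k>0$ and zero if $\rho_k=0$.

Next we show that $F_{u,k}$ and $F_{e,k}$ are strictly ordered like the
$\rho_k$. Iterating (\ref{FG}) gives the convergent series
\begin{equation}
F_u=\sum_{n\geq1}\ \int_{0<\ell_1<\dots<\ell_{2n}<\ell}d^{2n}\ell\
\prod_{j=1}^n\kappa_+(\ell_{2j})\,\kappa_-(\ell_{2j-1}).
\label{series}
\end{equation}
For $\rho_k>0$, the $k$-th entry of each pair of factors is proportional to
\begin{equation}
\rho_k(\ell_2)\,\rho_k(\ell_1)\,
\exp\Big(-\!\int_{\ell_1}^{\ell_2}\!\rho_k^2\Big)\ \propto\
\rho_k(\ell_2)^{3/2}\rho_k(\ell_1)^{1/2},
\end{equation}
where we have used (\ref{lamrho}), and the omitted factors are positive and
independent of $k$. The last form covers $\rho_k=0$ too. Now the 3 functions
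$\rho_k(\ell)$ solve the same first-order equation, so their order never
changes. If $\rho_j>\rho_k$ at $\Lambda$, every term of (\ref{series}) is
therefore larger for $j$ than for $k$. If $\rho_j=\rho_k$, the terms are equal.
The argument for $F_e$ is the same, with the exponents $3/2$ and $1/2$
exchanged.

The 3 monomials in (\ref{det}) are independent. The determinant is thus a
nonzero polynomial in the $y$'s precisely when one $\rho_k$ is nonzero and the
other 2 are unequal. This is the case unless the $\rho_k$ are all equal or at
most one is nonzero. We conclude:

\medskip\noindent
(II) \emph{To first order in the Higgs Yukawa couplings, the one-loop flow is
given by (\ref{sol}). At any $\ell>0$, the matrices $Y_u$ and $Y_e$ have rank 3
for almost all $y_u,y_e$ if and only if $\lambda\sin2\theta\neq0$ and $X$ has
rank at least 2 and is not a multiple of a unitary matrix. The same holds for
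$Y_d$, $Y_\nu$ and $X'$.}
\medskip

The condition remains sufficient for the full one-loop equations, including
the terms nonlinear in the top coupling. Their right-hand sides are
polynomials, so $\det Y_T$ is real-analytic in the initial vectors $y$, on the
connected region around $y=0$ where the flow exists up to $\ell$. Its lowest
Taylor term is given by (\ref{det}). It is therefore not identically zero, and
vanishes only on a set of measure zero. We call vectors in this region
\emph{generic} if they avoid finitely many such sets.

\section{Mass Hierarchy and Quark Mixing}

A hierarchy arises if $\balpha$ lies near $\balpha_0$ and the tree-level
couplings of the leptons are smaller than those of the quarks. To track the
second condition, we replace the initial vectors $y_e,y_\nu$ by
$\delta y_e,\delta y_\nu$. We then let $\theta$ and $\delta$ be small with all
else fixed, and allow them either sign for the moment.

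The powers of $\theta$ and $\delta$ in each row are fixed by 2 reflections. The
first is the $\widetilde{su}(3)$ transformation $\diag(-1,-1,1)$, applied to
$Q$, $L$ and $\Phi$. It fixes $\balpha$ and takes $\balpha_0(\theta)$ to
$\balpha_0(-\theta)$. So rows 1 and 2 of every $Y_T$ are odd in $\theta$, and
row 3 is even. The second is
\begin{equation}
Q\to\diag(-1,1,1)\,Q,\qquad L\to\diag(1,-1,-1)\,L.
\end{equation}
Since $\balpha_0$ has no first component, the only nonzero entries of $K$ are
$K_{12},K_{13},K_{21},K_{31}$, and (\ref{LA}) is invariant. The sole effect on
the action is $\delta\to-\delta$. So row 1 of the quark matrices and rows 2 and
3 of the lepton matrices are odd in $\delta$, and the other rows are even.
Together these give
\begin{equation}
Y_{u,d}=\diag(\theta\delta,\ \theta,\ 1)\,R_{u,d},\qquad
Y_{e,\nu}=\diag(\theta,\ \theta\delta,\ \delta)\,R_{e,\nu},
\label{graded}
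\end{equation}
with each $R_T$ regular and even in both $\theta$ and $\delta$. This used only
symmetry. It holds at every loop order and in all couplings, including the
threshold corrections at $M$, for any potential built invariantly from the
framons and $\balpha_0$.

From now on $\theta,\delta>0$, and $R_T$ is given by the full one-loop flow.
Suppose that $\lambda,\ell>0$, that $X$ and $X'$ satisfy the condition in (II),
and that $X'$ is invertible. By (\ref{det}) and the analyticity argument above,
the $R_T$ at $\theta=\delta=0$ are invertible for generic $y$'s. Multiplying a
matrix by $R$ changes each singular value by a factor between
$\|R^{-1}\|^{-1}$ and $\|R\|$. The masses therefore have exactly the orders of
the diagonal factors in (\ref{graded}).

For the mixing we need more detail. For either quark species write $R=rO$,
with $O$ unitary and $r$ upper triangular with positive diagonal, and put
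\begin{equation}
a=r_{12}/r_{22},\qquad b=r_{23}/r_{33},\qquad c=r_{13}/r_{33}.
\end{equation}
Then $YY^\dagger=\varepsilon H\varepsilon$, with
$\varepsilon=\diag(\theta\delta,\theta,1)$ and $H=rr^\dagger$. Let
$\eta^2=\theta^2+\delta^2$. The largest eigenvalue lies between the $(3,3)$
entry and the trace, so it is $r_{33}^2+O(\eta^2)$. The eigenvalue equation
shows that its eigenvector $\mathbf{w}$ has $w_i=O(\varepsilon_i)$. Inserting
this back gives
\begin{equation}
w_i/w_3=\varepsilon_i\left[H_{i3}/H_{33}+O(\eta^2)\right].
\end{equation}
The matrix $(\theta\delta)^2(YY^\dagger)^{-1}$ has the same form, with
$\varepsilon$ replaced by $\diag(1,\delta,\theta\delta)$ and $H$ by $H^{-1}$,
and so gives the lightest state in the same way. The middle state follows from
the determinant and orthogonality. The masses and state vectors are
\begin{equation}
\begin{aligned}
m_3&=v\,r_{33}, &\quad \mathbf{w}_3&=(\theta\delta\,c,\ \theta b,\ 1),\\
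m_2&=v\,\theta\,r_{22}, &\quad \mathbf{w}_2&=(\delta a,\ 1,\ -\theta b^*),\\
m_1&=v\,\theta\delta\,r_{11}, &\quad
 \mathbf{w}_1&=(1,\ -\delta a^*,\ \theta\delta\,(ab-c)^*).
\end{aligned}
\end{equation}
Here and below, the coefficient of each displayed power of $\theta$ and
$\delta$ has an error $O(\eta^2)$.

With the convention (\ref{LW}), the CKM matrix is given by
$V_{ij}^*=\mathbf{w}_i^{u\dagger}\mathbf{w}_j^d$. Writing $\Delta a=a_d-a_u$,
and similarly for $b$ and $c$, we obtain
\begin{equation}
\begin{aligned}
V_{us}^*&=\delta\,\Delta a, &\qquad
V_{ub}^*&=\theta\delta\,(\Delta c-a_u\Delta b),\\
V_{cb}^*&=\theta\,\Delta b, &\qquad
V_{td}&=-\theta\delta\,(\Delta c-a_d\Delta b).
\end{aligned}
\label{CKM}
\end{equation}
The Jarlskog invariant $J=\mathrm{Im}(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$ is then
\begin{equation}
J=\theta^2\delta^2\,\mathrm{Im}\left[\Delta a^*\Delta b^*
 (\Delta c-a_u\Delta b)\right].
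\label{J}
\end{equation}

It remains to show that these coefficients do not vanish identically. For the
solution (\ref{sol}), rows 1, 2 and 3 of $R_d$ at $\theta=\delta=0$ are
\begin{equation}
-\zeta z_dG_dy_\nu^*,\qquad z_d(\zeta-1+\zeta F_d)y_d,\qquad z_dy_d,
\label{rows}
\end{equation}
and similarly for $R_u$. Let $\langle F_T\rangle$ and $s(F_T)$ be the mean and
standard deviation of the 3 entries of $F_T$, with weights proportional to
$|z_{T,k}\,y_{T,k}|^2$. Resolving the second row along and across the third
gives $b=\zeta-1+\zeta\langle F\rangle$ and $r_{22}/r_{33}=\zeta s(F)$. Hence
\begin{equation}
\frac{m_c}{m_t}=\theta\zeta\,s(F_u),\qquad
\frac{m_s}{m_b}=\theta\zeta\,s(F_d),\qquad
V_{cb}=\theta\zeta\left(\langle F_d\rangle-\langle F_u\rangle\right).
\label{moments}
\end{equation}
The term $\zeta-1$, which describes the common rotation of $\balpha$, has
cancelled from $V_{cb}$.

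Since $F_d$ is not a multiple of the identity, $\langle F_d\rangle$ varies with
$y_d$, and $\Delta b$ is not identically zero. Since $G_d$ is invertible, the
first row in (\ref{rows}) can be made any vector by a choice of $y_\nu$, with
the other rows and $R_u$ unchanged. So $a_d$ and $c_d$ take arbitrary complex
values, and none of the coefficients in (\ref{CKM}) and (\ref{J}) vanishes
identically. In the full one-loop flow these coefficients are ratios of
analytic functions of the $y$'s. They tend to the values just found when the
$y$'s are scaled to zero, so they too are generically nonzero. Writing
$f\asymp g$ when $|f/g|$ stays between 2 positive constants as
$\theta,\delta\to0$, we have:

\medskip\noindent
(III) \emph{The form (\ref{graded}) holds to all orders. Under the conditions
stated after it, the full one-loop flow gives for generic $y$'s}
\begin{gather}
\frac{m_c}{m_t}\asymp\frac{m_s}{m_b}\asymp V_{cb}\asymp\theta,\qquad
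\frac{m_u}{m_c}\asymp\frac{m_d}{m_s}\asymp V_{us}\asymp\delta,\\
V_{ub}\asymp V_{td}\asymp\theta\delta,\qquad J\asymp\theta^2\delta^2,
\end{gather}
\emph{and, when $\delta\leq\theta$,}
\begin{equation}
m_\tau\asymp\theta\,m_t,\qquad m_\mu\asymp\delta\,m_t,\qquad
m_e\asymp\theta\delta\,m_t .
\end{equation}

Since $J\asymp V_{us}V_{cb}V_{ub}$, the CP phase is not suppressed. Notice also
that for $\delta\ll\theta$ the charged lepton with a tree-level mass is the
muon. The $\tau$ obtains its mass from the top quark.

\section{Comparison with Data and with Earlier Schemes}

We use the Standard Model running masses at $10^{12}$ GeV \cite{HZ}, and the
low energy values $|V_{us}|=0.225$, $|V_{cb}|=0.042$, $|V_{ub}|=0.0037$,
$|V_{td}|=0.0086$ \cite{PDG}. In nature $|y_d|\ll|y_u|$, so we compare only
within the pairs $(u,e)$ and $(d,\nu)$. These evolve separately in (\ref{sol}),
and each has in effect its own $\delta$.

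By (III) and (\ref{small}), there are combinations from which $\theta$,
$\delta$ and the loop factor all cancel. They should be of order unity, and
their measured values are
\begin{gather}
\frac{3m_um_t}{m_\mu m_\tau}=0.8,\qquad \frac{m_em_t}{m_\mu m_c}=1.4,
\label{two}\\
\frac{|V_{cb}|}{m_s/m_b}=2.0,\quad \frac{|V_{us}|}{m_d/m_s}=4.5,\quad
\frac{|V_{ub}|}{m_d/m_b}=3.6,\quad \frac{|V_{td}|}{m_d/m_b}=8.
\end{gather}
The mass relations hold well. The mixing relations need coefficients of a few,
which (\ref{rows}) allows.

One case can be solved in elementary functions. Let $Y_u$ and $Y_e$ start in
the hermitian form of \cite{CT}, as $y\,\balpha\balpha^\dagger$ and
$y'\balpha\balpha^\dagger$, and let $X=A$ in the same basis. On diagonalizing
$X$, this becomes
\begin{equation}
\begin{gathered}
X=\diag(\lambda,\lambda,0),\\
y_u=y\,(\sin\theta,0,\cos\theta),\qquad y_e=y'(0,\sin\theta,\cos\theta).
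\end{gathered}
\end{equation}
If we neglect the gauge terms, (\ref{lamrho}) preserves
$\rho_1=\rho_2=\lambda$, whatever $X'$ may be. With $\sigma=\int\lambda^2$, the
first 2 entries of $\omega$ are $e^{-2\sigma}$. Put
$p=\cosh(\sqrt{13}\,\sigma)$ and $q=\sinh(\sqrt{13}\,\sigma)/\sqrt{13}$.
Differentiation shows that for these entries (\ref{FG}) is solved by
\begin{equation}
\begin{aligned}
F_u&=e^{-\sigma}(p+q)-1, &\qquad G_u&=2e^{-\sigma}q,\\
F_e&=e^{\sigma}(p-q)-1, &\qquad G_e&=6e^{\sigma}q.
\end{aligned}
\end{equation}
The second column of $Y_u$ now lies along $\be_1$, orthogonal to the other 2,
and has length $y'e^{-\sigma}G_u\sin^2\theta$. The remaining $2\times2$ block
has determinant $y^2e^{-\sigma}F_u\sin^2\theta\cos^2\theta$ in modulus, and
largest singular value $y(1+O(\theta^2))$. For $Y_e$ one exchanges
$y\leftrightarrow y'$, $u\leftrightarrow e$ and the first 2 columns, and
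replaces $e^{-\sigma}$ by $e^{-3\sigma}$. Thus:

\medskip\noindent
(IV) \emph{In this case the solution (\ref{sol}) gives, up to relative
corrections $O(\theta^2)$,}
\begin{equation}
\begin{gathered}
\frac{m_\tau}{m_t}=\frac{3m_u}{m_\mu}=6\theta^2e^{-2\sigma}q,\\
\frac{m_c}{m_t}=\theta^2e^{-2\sigma}(p+q-e^{\sigma}),\qquad
\frac{m_e}{m_\mu}=\theta^2e^{-2\sigma}(p-q-e^{-\sigma}).
\end{gathered}
\label{closed}
\end{equation}

The first ratio in (\ref{two}) is here 1 for every $\sigma$, the factor 3 being
the number of colours. The second tends to 1 as $\sigma\to0$. For the round
values $\theta=0.15$ and $\sigma=0.20$, one has $p=1.2715$ and $q=0.2178$. With
$m_t=85.1$ GeV and $m_\mu=101.9$ MeV as inputs, (\ref{closed}) gives:
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $m_\tau$ (GeV) & $m_c$ (GeV) & $m_u$ (MeV) & $m_e$ (MeV)\\
\hline
Equation (\ref{closed}) & 1.68 & 0.34 & 0.67 & 0.36\\
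Data \cite{HZ} & 1.73 & 0.28 & 0.56 & 0.48\\
\hline
\end{tabular}
\end{center}
For the down quarks, (\ref{moments}) then requires
$\langle F_d\rangle\approx0.3$ and $s(F_d)\approx0.15$, similar in size to
$F_u=0.22$. The values of $m_d$, $V_{us}$, $V_{ub}$ and the phase are
accommodated by the choice of $y_\nu$, and are not predicted.

This example is only indicative. It was chosen with the data in view, and it
omits gauge and top-quark effects that may well exceed the discrepancies in the
table. It also needs a large coupling. From $-\dot\lambda\geq8\lambda^3$ one has
\begin{equation}
\sigma\leq\tfrac{1}{16}\ln\left(1+16\lambda^2(\Lambda)\,\ell\right),
\end{equation}
so that $\sigma=0.2$ over 9 decades requires $\lambda(\Lambda)>3.3$, and more
once $X'$ is included. Higher loops will then matter near $\Lambda$. The
results (I)--(III) do not depend on this example.

We can now compare with the earlier schemes.

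(a) The FSM fit \cite{test} has fewer parameters and matches most of its data
more closely. But it rests on the leakage rule, and on an adjustable parameter
that stands in for uncalculated running. By (I), its action gives the lower
generations no perturbative mass. Here the same fields give mass matrices of
rank 3 and a complex CKM matrix, from a closed set of equations.

(b) Dobrescu and Fox \cite{DF} already have the steps $t\to\tau\to c$ and
$\mu\to u\to e$, and they need only 1 tree-level mass where we have 4. Their
coupling matrices are general, so each of the 5 induced masses in that chain has
its own free product of couplings. Their down quarks need further scalars and
fermions. Here the doublet coupling is one constant times $K$, which is what
leads to (\ref{sol}), (\ref{graded}) and the relations (\ref{two}). One scalar
serves all 4 species, and the leading logarithms are summed.

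(c) The model of \cite{GR} uses a supersymmetric unified theory. That of
\cite{GT} also has matrices graded by rows, obtained from a new gauge symmetry
acting on the doublets. In (\ref{graded}) the grading comes from the angle
between 2 vectors, and it orders the generations differently for quarks and for
leptons.

\section{Concluding Remarks}

The results may be summarized as follows.
\begin{description}
\item[(I)] The original framon action leaves 2 generations massless and unmixed
to all orders.
\item[(II)] With one more coupling and no more fields, all 4 mass matrices reach
rank 3, under a condition which is sharp at first order in the Higgs Yukawa
couplings.
\item[(III)] The mass hierarchy, the small corner elements of the CKM matrix and
CP violation, which \cite{CT} hoped to obtain from rotation, follow by ordinary
diagonalization.
\item[(IV)] In the simplest case 4 masses are given in closed form by 2
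parameters, in rough agreement with the data.
\end{description}

Several things have been given up or left open. The strong framons no longer
condense, so the hidden sector of \cite{hidden} does not carry over. Nor does
the FSM treatment of the strong CP problem, which rephases the very quarks that
(I) shows to be massless. The smallness of $\theta$, $\delta$ and
$|y_d|/|y_u|$ is an input, as is the boundary condition at $\Lambda$.

The neutrinos acquire Dirac masses comparable to those of the lighter quarks, so
a see-saw is needed, as it is in \cite{test}. Majorana masses for $N$ below $M$
leave the above equations unchanged, but they break $B-L$ softly. Their matrix
is free, and we therefore make no prediction for lepton mixing.

Finally, we have not shown that the data can be fitted precisely with couplings
that are perturbative up to $\Lambda$. Deciding this requires a numerical
solution of the full equations with general $X$ and $X'$.

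\end{document}
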